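\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dq}{\overline{Q}}
\newcommand{\Rep}{\mathscr{R}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Exp}{\mathtt{Exp}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\pr}{\mathtt{pr}}
\newcommand{\vi}{${\sf (i)}\;$}
\newcommand{\vii}{${\sf (ii)}\;$}
\newcommand{\viii}{${\sf (iii)}\;$}

\begin{document}
\setlength{\parskip}{3pt plus 3pt}

\centerline{\Large\bf Exponential Maps, Quiver Varieties,}
\vskip 3mm
\centerline{\Large\bf and the Oka Principle}
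\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Smooth affine quiver varieties are coadjoint orbits of the necklace Lie algebra, but only in an infinitesimal sense: in general no group of algebraic automorphisms acts on them transitively. We prove that, for every quiver, the coadjoint action nevertheless has a polynomial exponential map, which carries any point of the orbit to any other. More generally, every Nakajima quiver variety with generic stability is elliptic in the sense of Gromov, and hence is an Oka manifold. We deduce this from a general theorem: a smooth variety, complete or not, is elliptic as soon as it receives a morphism from an affine space which has a rational section. The same method shows that a smooth rational variety becomes uniformly rational after multiplication by an affine space, and that a smooth affine variety with an open affine cell becomes infinitely transitive.
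\end{abstract}

\centerline{\sf Table of Contents}\smallskip
\hspace{30mm}{\footnotesize\parbox[t]{110mm}{
1. {\bf Introduction}\newline
2. {\bf Polynomial parametrizations}\newline
3. {\bf Parametrizations of quiver varieties}\newline
4. {\bf Stabilization: charts and groups}}}
\bigskip

\section{Introduction}

We begin with the definitions. Let $Q$ be a quiver with vertex set $I$, let $\dq$ be its double, and let $V=\bigoplus_{i\in I}V_i$ be a finite dimensional complex vector space. The group $G(V)=\bigl(\prod_i GL(V_i)\bigr)/\C^*$ acts on the symplectic vector space $\Rep(\dq,V)=T^*\Rep(Q,V)$ of representations of $\dq$ in $V$, with moment map
$$\mu(\varrho)=\sum\nolimits_{a\in Q}\,[\varrho(a),\varrho(a^*)].$$
Let $\OO$ be a closed coadjoint orbit such that $\mu^{-1}(\OO)$ is nonempty and $G(V)$ acts on it freely. The quotient $\Rep_\OO(\dq,V)=\mu^{-1}(\OO)/G(V)$ is a smooth affine symplectic variety, called an {\it affine quiver variety}.

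An element $f$ of the necklace Lie algebra $\LL(Q)=\C\dq/[\C\dq,\C\dq]$ defines a function $\tr f$ on this variety, hence a Hamiltonian vector field $\xi_f$. Ginzburg [Gi] and Bocklandt--Le Bruyn [BL] proved that $\Rep_\OO(\dq,V)$ imbeds in $\LL(Q)^*$ as a coadjoint orbit. This means that the fields $\xi_f$ give the coadjoint action and span every tangent space. The flows of these fields are in general neither algebraic nor complete. One would like to know how much of the global geometry of a homogeneous space survives.\medskip

\noindent{\bf Example.}\quad For the Calogero--Moser space everything survives: Berest and Wilson [BW] showed that the flows of $\tr x^k$ and $\tr y^k$ generate a transitive group of automorphisms. Now let $Q$ be of type $\widetilde D_4$, let $\dim V$ be the minimal imaginary root, and let $\OO$ be a generic central element. The quiver variety is a surface whose fundamental group at infinity is the quaternion group [Kr]. By a theorem of Gizatullin [Giz], a smooth affine surface with transitive automorphism group is either a torus or can be completed by a chain of rational curves, so its fundamental group at infinity is abelian. Thus our surface is not homogeneous under any group of algebraic automorphisms.\medskip

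Our main result says that, although the group may be missing, its exponential map always exists and can be taken to be polynomial.

\begin{theorem}\label{main}
Let $X=\Rep_\OO(\dq,V)$ be any affine quiver variety. For every sufficiently large finite dimensional subspace $\ee\subset\LL(Q)$, there is a morphism of algebraic varieties $\Exp:\ee\times X\to X$ such that, for all $x\in X$ and $f\in\ee$,
$$\Exp(0,x)=x,\qquad \frac{d}{dt}\Big|_{t=0}\Exp(tf,x)=\xi_f(x),\qquad \Exp(\ee,x)=X.$$
\end{theorem}

The natural language for such a statement is due to Gromov [Gr]. A {\it dominating spray} on a smooth variety $X$ is a morphism $s:E\to X$ from the total space of an algebraic vector bundle on $X$, such that each restriction $s:E_x\to X$ sends $0$ to $x$ and is a submersion at $0$. A variety with a dominating spray is called {\it elliptic}. Elliptic varieties are Oka manifolds. In particular, every continuous map from a Stein manifold to such a variety is homotopic to a holomorphic map, and the theorems of Runge approximation and Cartan interpolation hold for these maps, see [Fo].

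Affine quiver varieties are special cases of Nakajima's varieties $\MM_{\lambda,\theta}(\alpha)$, which are recalled in \S3.

\begin{theorem}\label{nak}
For any quiver, any indivisible dimension vector $\alpha$, any $\lambda$ and any generic $\theta$, the variety $\MM_{\lambda,\theta}(\alpha)$, if nonempty, is elliptic. In particular, it is an Oka manifold.
\end{theorem}

This includes all framed quiver varieties [Na1] with generic stability, since a framing amounts to an extra vertex of dimension one.\medskip

\noindent{\bf Remark.}\quad The cases of Theorem \ref{main} that we know from the literature come from explicit transitive groups. Such groups were found for Calogero--Moser spaces [BW], [Ku], for rank two instanton spaces [BP], and for varieties attached to cyclic quivers [CEET]. The Example shows that this route is closed in general. It also shows that the maps $\Exp(f,-)$ cannot be required to be invertible.\bigskip

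\noindent{\bf Strategy of the proof.}\quad Call a morphism $\Phi:\C^N\to X$ a {\it parametrization} if there are a nonempty Zariski open set $U\subset X$ and a morphism $j:U\to\C^N$ with $\Phi\circ j=\mathrm{id}_U$. We say that $\Phi$ {\it splits at} the points of such a set $U$. On $U$, the formula $(x,t)\mapsto\Phi(j(x)+t)$ gives the spray that we want.

Up to reflections and change of stability, a quiver variety contains a twisted cotangent bundle of a moduli space of representations of $Q$. This yields one parametrization. The difficulty lies at the remaining points, where the underlying representation of $Q$ may be arbitrarily degenerate. We never analyse these points. Instead we prove a theorem which has nothing to do with quivers.

\begin{theorem}\label{general}
Let $X$ be a smooth variety which has a parametrization. Then, for every $p\in X$, it has a parametrization which splits at $p$. Consequently, $X$ is elliptic.
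\end{theorem}

For instance, every smooth variety which contains an affine space as a Zariski open subset is elliptic.

Here is the idea. The section $j$ has poles along a divisor $D$ through $p$, and these poles cancel in $\Phi\circ j$. The cancellation depends only on a finite jet of $j$ along $D$. A generic projection identifies this jet, away from codimension two, with a jet along a hypersurface in an affine space. We bypass the bad set of codimension two by a polynomial map, and then let the higher order terms of $j$ vary freely. The result is a new parametrization, in which the poles still cancel and which reaches $p$.

The closest earlier result is due to Banecki [Ba]. He proved that a smooth retract rational variety is, near each of its points, a retract of an open subset of an affine space. He deduced that smooth {\it projective} rational varieties are elliptic, extending [AKZ]. We owe to his work the use of a generic projection to transport the polar divisor. When $X$ is complete, a rational map to $X$ is automatically regular in codimension one. For an open variety one has to create no new poles anywhere on the affine space, and this is the content of Theorem \ref{general}.

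The same idea has two more consequences. A variety is {\it uniformly rational} if it is covered by open subsets of an affine space. Gromov [Gr] asked whether every smooth rational variety has this property. Part (i) below gives a positive answer after stabilization, and part (ii) recovers a group.

\begin{theorem}\label{stable}
Let $X$ be a smooth variety of dimension $d$.

\vi If $X$ is rational, then $X\times\C^d$ is uniformly rational.

\vii If $X$ is affine and has an open subset isomorphic to $\C^d$, then for all large $N$ the group generated by the algebraic actions of $(\C,+)$ on $X\times\C^N$ is $m$-transitive for every $m$.
\end{theorem}

\noindent{\bf Example: Kleinian surfaces.}\quad The surface of type $\widetilde D_4$ above contains an affine plane. So it is not homogeneous, while its product with a large affine space is infinitely transitive. Corollary \ref{cells} lists more quiver varieties to which part (ii) applies. We do not know whether its conclusion holds for all of them.

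\section{Polynomial parametrizations}

Throughout, varieties are irreducible, separated and defined over $\C$, and open sets are Zariski open. An {\it affine bundle} is a torsor under a vector bundle.

We need three lemmas. The first is a form of Gromov's construction of sprays on the complement of a set of codimension two.

\begin{lemma}\label{avoid}
Let $Z\subset\C^d$ be a closed subset of codimension $\geq2$, with $0\notin Z$.

\vi There are a basis $e_1,\dots,e_d$ of $\C^d$ and polynomials $f_1,\dots,f_d$ such that $f_k$ vanishes on $Z$, is invariant under translations along $e_k$, and $f_k(0)=1$.

\vii There is a birational morphism $\gamma:\C^d\to\C^d\smallsetminus Z$ whose inverse is regular at $0$.
\end{lemma}

{\sl Proof.} Project the closure of $Z$ in $\mathbb P^d$ from the point $0$. The image is a proper closed subset of $\mathbb P^{d-1}$. If the direction of a vector $e$ lies outside this subset, then $Z\to\C^d/\C e$ is finite and its image misses $0$. This gives (i).

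Using coordinates in the basis $e_k$, define $\gamma(t_1,\dots,t_d)=(b_1,\dots,b_d)$ recursively by
$$b_k=t_k\cdot f_k(b_1,\dots,b_{k-1},0,\dots,0).$$
These equations can be solved for the $t_k$ near $b=0$. We check by induction that the point $b^{(k)}=(b_1,\dots,b_k,0,\dots,0)$ is not in $Z$. If $f_k(b^{(k-1)})=0$, then $b^{(k)}=b^{(k-1)}$. Otherwise $f_k(b^{(k)})=f_k(b^{(k-1)})\neq0$, and again $b^{(k)}\notin Z$.\qed\medskip

The second lemma says that the cancellation of poles survives small perturbations.

\begin{lemma}\label{perturb}
Let $\Phi:\C^N\to X$ be a parametrization with rational section $j$, and let $U\subset X$ be any nonempty affine open set. There is a nonzero $g\in\C[U]$ such that $g\cdot j$ is regular on $U$, and the rational map
$$(x,u)\mapsto\Phi\bigl(j(x)+g(x)\,u\bigr)$$
is a morphism $U\times\C^N\to X$.
\end{lemma}

{\sl Proof.} Imbed $U$ as a closed subset of $\C^n$, with coordinates $x_k$. Choose a polynomial $q$ on $\C^N$ such that $\{q\neq0\}\subset\Phi^{-1}(U)$ and $q(j)\neq0$. After replacing $q$ by a power, we have $x_k\circ\Phi=P_k/q$ for some polynomials $P_k$, and so $P_k(j)/q(j)=x_k$.

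Choose a nonzero $g_0\in\C[U]$ such that $j$ and $1/q(j)$ are regular where $g_0\neq0$. By Taylor's formula there is a constant $c$ such that, for all $M>c$,
$$\frac{q(j+g_0^Mu)}{q(j)}=1+g_0^{M-c}\,r,\qquad
\frac{P_k(j+g_0^Mu)}{q(j)}=x_k+g_0^{M-c}\,r_k,$$
with $r,r_k\in\C[U\times\C^N]$. Hence $\Phi(j+g_0^Mu)$ is regular, with values in $U$, on the open set $\{1+g_0^{M-c}r\neq0\}$. This set contains $\{g_0=0\}$. Where $g_0\neq0$ the map is regular because $\Phi$ is. So we may take $g=g_0^M$ with $M$ large.\qed\medskip

The third is an elementary case of the presentation lemma of Quillen and Gabber, cf. [CHK].

\begin{lemma}\label{project}
Let $U$ be a smooth affine variety of dimension $d$, let $D\subset U$ be a reduced divisor, and let $p\in D$. There are a morphism $\pi:U\to\C^d$ with $\pi(p)=0$, a reduced hypersurface $H=\{h=0\}$ equal to $\pi(D)$, and a closed subset $Z\subset H\smallsetminus\{0\}$ of codimension $\geq2$ in $\C^d$, with the following properties.

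\vi The map $\pi$ sends $D^\circ=D\smallsetminus\pi^{-1}(Z)$ isomorphically onto $H\smallsetminus Z$.

\vii There is an open set $U'\subset U\smallsetminus\pi^{-1}(Z)$ containing $D^\circ$, on which $\pi$ is \'etale and the divisor of $h\circ\pi$ equals $D^\circ$.

\viii For every $n$, the map $\pi$ sends the subscheme $\{h^n\circ\pi=0\}$ of $U'$ isomorphically onto the subscheme $\{h^n=0\}$ of $\C^d\smallsetminus Z$.
\end{lemma}

{\sl Proof.} Imbed $U$ as a closed subset of an affine space, with $p$ at the origin. Choose a finite set $S\subset D$ which contains $p$ and meets every component of $D$. Let $\pi$ be given by $d$ general linear forms. Then $\pi$ is \'etale at the points of $S$. The first $d-1$ forms define a finite map on $D$, and the last one separates the points in each fiber of this map that meets $S$. So $\pi|_D$ is finite, $H=\pi(D)$ is a hypersurface, and the scheme-theoretic fiber of $\pi|_D$ through any $s\in S$ is the reduced point $s$.

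By Nakayama's lemma, $D\to H$ is an isomorphism over a neighborhood of $\pi(S)$. Let $Z\subset H$ be the closed set over which either $D\to H$ is not an isomorphism, or $\pi$ is not \'etale at some point of $D$. It misses $\pi(S)$, so it contains no component of $H$. This proves (i).

Let $U''$ be the \'etale locus of $\pi$ in $U\smallsetminus\pi^{-1}(Z)$. Then $D^\circ$ is a section of the \'etale morphism $U''\cap\pi^{-1}(H)\to H\smallsetminus Z$, so it is an open subscheme of the source. Removing the rest of the source from $U''$, we get (ii). Part (iii) follows, because an \'etale morphism which is an isomorphism on reduced schemes is an isomorphism.\qed\bigskip

{\sl Proof of Theorem \ref{general}.} Let $\Phi:\C^N\to X$ be a parametrization with rational section $j$. Let $U$ be an affine neighborhood of $p$, and take $g$ as in Lemma \ref{perturb}. If $g(p)\neq0$, then $\Phi$ splits at $p$. Otherwise we apply Lemma \ref{project} to the reduced divisor $D=\{g=0\}$. Replace $h$ by a power, so that $g$ divides $h\circ\pi$ on $U'$. We then have morphisms
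$$P=(h\circ\pi)\cdot j:\ U'\to\C^N,\qquad
\Psi(x,u)=\Phi\bigl(j(x)+h(\pi(x))\,u\bigr):\ U'\times\C^N\to X.$$

Take $\gamma:\C^d\to\C^d\smallsetminus Z$ as in Lemma \ref{avoid}, and put $\eta=h\circ\gamma$, a nonzero polynomial. Form the fiber product
$$T=\{(z,x)\in\C^d\times U'\mid\gamma(z)=\pi(x)\}.$$
The projection $T\to\C^d$ is \'etale. Since $\gamma$ avoids $Z$, Lemma \ref{project}(iii) shows that it identifies the subscheme $\{\eta^2=0\}$ of $T$ with the {\it whole} closed subscheme $\{\eta^2=0\}$ of $\C^d$. A regular function on a closed subscheme of $\C^d$ extends to a polynomial. Hence there are a polynomial map $\widetilde P:\C^d\to\C^N$ and a morphism $r:T\to\C^N$ such that
\begin{equation}\label{jet}
\widetilde P(z)=P(x)+\eta(z)^2\,r(z,x)\quad\text{on } T.
\end{equation}

Define a rational map $\Phi':\C^d\times\C^N\dashrightarrow X$ by
$$\Phi'(z,u)=\Phi\Bigl(\frac{\widetilde P(z)}{\eta(z)}+\eta(z)\,u\Bigr).$$
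It is regular where $\eta\neq0$. By (\ref{jet}), its pullback to $T\times\C^N$ is
\begin{equation}\label{pullback}
\Phi'(z,u)=\Psi\bigl(x,\,u+r(z,x)\bigr),
\end{equation}
which is regular everywhere. The set $\{\eta\neq0\}$ and the scheme $T\times\C^N$ form an \'etale cover of $\C^d\times\C^N$. Our morphisms on this cover agree on all overlaps, because they agree on the dense open parts where $\eta\ne0$. By descent, $\Phi'$ is a morphism.

For $x$ near $p$, put $z(x)=\gamma^{-1}(\pi(x))$. Then $(z(x),x)\in T$, and the map
$$j'(x)=\bigl(z(x),\,-r(z(x),x)\bigr)$$
is regular at $p$. By (\ref{pullback}) we have $\Phi'(j'(x))=\Psi(x,0)=x$. Thus $\Phi'$ splits at $p$.

Finally, $(x,t)\mapsto\Phi'(j'(x)+t)$ is a dominating spray defined over a neighborhood of $p$, with values in $X$. A smooth variety which has such a spray near every point is elliptic: it is subelliptic by Gromov's localization lemma [Gr, 3.5.B], [Fo, \S6.4], and subelliptic varieties are elliptic by [KZ].\qed\medskip

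For affine varieties the last step can be done by hand, and gives more.

\begin{proposition}\label{spray}
Let $X$ be a smooth affine variety with a parametrization. There is a dominating spray $s:X\times\C^K\to X$ such that $s(x,\C^K)=X$ for every $x\in X$.
\end{proposition}

{\sl Proof.} By Theorem \ref{general}, we can cover $X$ by nonempty principal open sets $X_i=\{g_i\neq0\}$, $i=1,\dots,n$, on which there are sections $j_i$ of parametrizations $\Phi_i$. Since $X$ is affine, each $\Phi_i$ is given by polynomials. Hence, for large $M$,
$$s_i(x,t)=\Phi_i\bigl(j_i(x)+g_i(x)^Mt\bigr)$$
is regular for all $x\in X$, and $s_i(x,0)=x$. If $x\in X_i$, the map $s_i(x,-)$ is a submersion at $0$ and its image contains $X_i$.

Let $s$ be obtained by applying $s_1,\dots,s_n,s_1,\dots,s_n$ in turn, with independent parameters. It is a dominating spray. Given $x\in X_i$ and $x'\in X_k$, the first round can take $x$ to a point of $X_i\cap X_k$, and the second can take that point to $x'$.\qed\medskip

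We shall construct parametrizations with the help of the next lemma.

\begin{lemma}\label{permanence}
\vi If $X$ has a parametrization, so does every affine bundle over $X$, and so does every variety containing $X$ as an open subset.

\vii Let $\psi:\C^N\dashrightarrow X$ be a rational map which has a rational section with values in its domain of definition. If $\psi$ is regular outside a set of codimension $\geq2$, then $X$ has a parametrization. This condition holds whenever there is a proper morphism $X\to S$ whose composite with $\psi$ is regular on $\C^N$.
\end{lemma}

{\sl Proof.} The pullback of an affine bundle to $\C^N$ is an affine space, by the Quillen--Suslin theorem. Its projection to the original bundle is a parametrization. The second claim of (i) is clear.

For (ii), move the origin of $\C^N$ to a point in the image of the section, and compose $\psi$ with the map $\gamma$ of Lemma \ref{avoid}. The last claim is the valuative criterion of properness.\qed

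\section{Parametrizations of quiver varieties}

Let $\alpha=\dim V$ be indivisible. Let $\lambda\in\C^I$ and $\theta\in\mathbb Q^I$ satisfy $\lambda\cdot\alpha=\theta\cdot\alpha=0$. We call $\theta$ {\it generic} if $\theta\cdot\beta\neq0$ for every dimension vector $0<\beta<\alpha$. In that case semistable representations are stable, and
$$\MM_{\lambda,\theta}(\alpha)=\mu^{-1}(\lambda)^{\theta\text{-stable}}/G(V)$$
is smooth, symplectic, and projective over $\Rep(\dq,V)/\!/G(V)$, see [Ki], [Na1]. It depends only on the chamber of $\theta$. We use three known facts, in which $\theta$ is generic.

\begin{itemize}
\item[(A)] $\MM_{\lambda,\theta}(\alpha)$ is nonempty if and only if $\alpha$ is a positive root, and then it is irreducible [CB1], [BS, \S1].

\item[(B)] Let $s_i$ be the reflection at a vertex without loops, and suppose that $\theta_i\neq0$ and $s_i\alpha>0$. Then $\MM_{\lambda,\theta}(\alpha)\simeq\MM_{s_i\lambda,s_i\theta}(s_i\alpha)$, see [Ma], [Na2].

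\item[(C)] Reflections which decrease the height take any positive root to a coordinate vector or into the fundamental region. If the resulting vector is indivisible, a general representation of $Q$ of that dimension has only scalar endomorphisms [Ka]. Such a general representation is stable for some stability parameter [Sc, Thm. 6.1], hence for a generic one.
\end{itemize}

We also recall the linear algebra of the moment map [CB1, \S3]. For $x\in\Rep(Q,V)$, the map $x^*\mapsto\mu(x,x^*)$ is linear, and its image is the annihilator of $\mathrm{End}(x)$ under the trace pairing. Therefore:
\begin{equation}\label{bundle}
\mu^{-1}(\lambda)\to\Rep(Q,V)\ \text{ is an affine bundle over }\ \{x\mid\mathrm{End}(x)=\C\}.
\end{equation}

The next lemma is the standard construction of adding legs to a quiver, cf. [CB2].

\begin{lemma}\label{legs}
Every affine quiver variety $\Rep_\OO(\dq,V)$ is isomorphic to a variety $\MM_{\lambda,\theta}(\alpha)$ for a larger quiver, with $\alpha$ indivisible and $\theta$ generic.
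\end{lemma}

{\sl Proof.} The component $\OO_i$ of $\OO$ is a semisimple class. Let $c_0,\dots,c_r$ be its distinct eigenvalues, and $m_0,\dots,m_r$ their multiplicities. Attach to the vertex $i$ a leg with arrows $b_k:W_k\to W_{k-1}$, $k=1,\dots,r$, where $W_0=V_i$ and $\dim W_k=m_k+\dots+m_r$. Put $u_k=c_k+b_{k+1}b_{k+1}^*$, with $u_r=c_r$. Choose $\lambda$ so that the moment map equations read
$$b_k^*b_k=u_k-c_{k-1}\quad(k=1,\dots,r),\qquad \mu(\varrho)_i=u_0$$
(after a change of sign of the $b_k^*$).

By descending induction, $u_k$ is semisimple with eigenvalues $c_k,\dots,c_r$ of multiplicities $m_k,\dots,m_r$. Indeed, if this holds for $u_k$, then $b_k^*b_k$ is invertible and $W_{k-1}=\ker b_k^*\oplus\mathrm{im}\,b_k$. The operator $u_{k-1}$ equals $c_{k-1}$ on the first summand, and $b_k$ identifies it with $u_k$ on the second. It follows that the level set for the larger quiver is a principal bundle over $\mu^{-1}(\OO)$, under the base change group of the new vertices.

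So the two quotients agree, and the action for the larger quiver is free. All its orbits are then closed. Hence all representations in the level set are semisimple with scalar endomorphisms, that is, simple. In particular they are stable for every $\theta$, and their dimension vector $\alpha$ is a root [CB1]. Suppose that $\alpha=m\beta$ with $m>1$. Then $\beta$ is a root with $\lambda\cdot\beta=0$, so the level set in dimension $\beta$ contains a representation [CB1, \S\S3--4]. The sum of $m$ copies of it is not simple, a contradiction.\qed

\begin{lemma}\label{flop}
If $\alpha$ is an indivisible positive root and $\theta,\theta'$ are generic, then $\MM_{\lambda,\theta}(\alpha)$ and $\MM_{\lambda,\theta'}(\alpha)$ are birational over $S=\Rep(\dq,V)/\!/G(V)$.
\end{lemma}

{\sl Proof.} Choose $\lambda'$ with $\lambda'\cdot\alpha=0$ and $\lambda'\cdot\beta\neq0$ for $0<\beta<\alpha$. The varieties $\MM_{\lambda+t\lambda',\theta}(\alpha)$, $t\in\C$, form a smooth family. Its total space $\mathcal M_\theta$ is irreducible by (A), and is projective over $S\times\C$. The top power of the relative symplectic form, multiplied by $dt$, is a nowhere vanishing volume form on $\mathcal M_\theta$.

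For all but finitely many $t$, every point of $\mu^{-1}(\lambda+t\lambda')$ is simple, as one sees by taking the trace of $\mu$ on a subrepresentation. So we have a birational map $\mathcal M_\theta\dashrightarrow\mathcal M_{\theta'}$ over $S\times\C$ which preserves the volume forms. By properness it is regular at a general point of the divisor $\{t=0\}$. It is \'etale there because it preserves volume, and being birational it is a local isomorphism. Now restrict it to the fibers over $t=0$, which are irreducible.\qed

\begin{proposition}\label{quiverparam}
If $\alpha$ is indivisible and $\theta$ is generic, then every nonempty variety $\MM_{\lambda,\theta}(\alpha)$ has a parametrization and is stably rational.
\end{proposition}

{\sl Proof.} By (A), $\alpha$ is a positive root. Choose a sequence of reflections as in (C). Move $\theta$ inside its chamber, off finitely many hyperplanes, so that (B) applies at each step and the stability parameter stays generic. We may therefore assume that, for some generic $\theta'$, the moduli space
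$$\NN=\Rep(Q,V)^{\theta'\text{-stable}}/G(V)$$
is nonempty.

Since $\alpha$ is indivisible, $\NN$ carries a universal family [Ki, Prop. 5.3]. Thus the quotient map onto $\NN$ is a Zariski locally trivial principal bundle. In particular, it has a rational section, and $\NN$ is stably rational. Moreover, $\NN$ is projective over $\Rep(Q,V)/\!/G(V)$, and the map to the latter variety is regular on the whole vector space $\Rep(Q,V)$. By Lemma \ref{permanence}(ii), $\NN$ has a parametrization.

If $x$ is $\theta'$-stable, so is every pair $(x,x^*)$. By (\ref{bundle}), such pairs form an open subset of $\MM_{\lambda,\theta'}(\alpha)$ which is an affine bundle over $\NN$. Hence $\MM_{\lambda,\theta'}(\alpha)$ is stably rational, and has a parametrization by Lemma \ref{permanence}(i). Compose this parametrization with the birational map of Lemma \ref{flop}. Since $\MM_{\lambda,\theta}(\alpha)$ is proper over $S$, Lemma \ref{permanence}(ii) applies to the composite.\qed\medskip

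Theorem \ref{nak} follows from this Proposition and Theorem \ref{general}.\medskip

{\sl Proof of Theorem \ref{main}.} We may assume that $X$ is not a point. Then $Q$ has an arrow, and $\LL(Q)$ is infinite dimensional. By Lemma \ref{legs} and Proposition \ref{quiverparam}, $X$ has a parametrization. Let $s$ be the spray of Proposition \ref{spray}. Its derivative along the zero section is a surjection $\sigma:\cO_X^K\to T_X$.

The fields $\xi_f$ span every tangent space [Gi]. Since $X$ is noetherian, this is already true for $f$ in a finite dimensional subspace $\ee_0$. Let $\ee\supset\ee_0$ be any finite dimensional subspace with $\dim\ee/\ee_0\geq K$, and let $\xi:\ee\otimes\cO_X\to T_X$ be the action map. As $X$ is affine, we can choose splittings
$$\ee\otimes\cO_X=T_X\oplus\ker\xi,\qquad \cO_X^K=T_X\oplus\ker\sigma.$$
By the choice of $\ee_0$, the bundle $\ker\xi$ surjects onto $(\ee/\ee_0)\otimes\cO_X$, hence onto $\cO_X^K$, hence onto $\ker\sigma$. Adding the identity of $T_X$, we get a surjection $\ell:\ee\otimes\cO_X\to\cO_X^K$ with $\sigma\circ\ell=\xi$. The map $\Exp(f,x)=s(x,\ell_x(f))$ has the three required properties.\qed\medskip

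The argument applies to some close relatives of quiver varieties.

\begin{corollary}
\vi Let $g\geq2$, and let $\zeta$ be a primitive $n$-th root of unity. The character variety
$$\Bigl\{(A_i,B_i)\in SL_n^{2g}\ \Big|\ \prod\nolimits_{i=1}^g A_iB_iA_i^{-1}B_i^{-1}=\zeta\Bigr\}\Big/PGL_n$$
is an Oka manifold.

\vii The smooth locus of the commuting variety of a semisimple Lie algebra $\mathfrak g$ is elliptic.
\end{corollary}

{\sl Proof.} The variety in (i) is biholomorphic to a smooth irreducible moduli space of logarithmic connections with fixed determinant on a curve. An open subset of this space is an affine bundle over the moduli space of stable bundles of rank $n$ with fixed determinant of degree prime to $n$, see [BR]. The latter space is projective, and is rational by [KS]. Now apply Lemma \ref{permanence} and Theorem \ref{general}.

In (ii), the commuting pairs $(x,y)$ with $x$ regular form a dense open subset. It is a vector bundle over the set of regular elements, whose complement in $\mathfrak g$ has codimension three. We conclude in the same way.\qed\medskip

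Part (ii) strengthens a result of Giannini [Gia], who showed that this smooth locus has an elliptic dense open subset.

\section{Stabilization: charts and groups}

Both parts of Theorem \ref{stable} come from one construction. Given a projection $\pi$ as in Lemma \ref{project}, we consider pairs $(x,b)\in X\times\C^d$ such that $b$ agrees with $\pi(x)$ to high order along $D$. These pairs form a vector bundle over $X$. We study it by projecting to $b$ instead.\medskip

{\sl Proof of Theorem \ref{stable}(i).} Let $j:X\dashrightarrow\C^d$ be birational, and let $p\in X$. It suffices to find a chart at the point $(p,0)$. Choose an affine neighborhood $U$ of $p$, and a reduced divisor $D\subset U$ through $p$ outside which $j$ is regular and \'etale. Apply Lemma \ref{project}. The map $\pi$ gives a faithfully flat inclusion of local rings $R_0=\cO_{\C^d,0}\subset R=\cO_{X,p}$, with $R_0/h^n=R/h^n$ for all $n$.

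Use $\pi$ as a system of \'etale coordinates, and let $A$ be the Jacobian matrix of $j$. Fix $c\geq0$ such that $h^cj$ and $h^cA^{-1}$ have entries in $R$, and put $M=2c+4$. Choose $\tilde\jmath\in h^{-c}R_0^d$ with $\tilde\jmath-j\in h^{2M}R^d$, and let $\widetilde A$ be the Jacobian matrix of $\tilde\jmath$. Then $\widetilde A-A$ has entries in $h^{2M-1}R$. So $\widetilde A$ is invertible over $R[1/h]$, and $h^c\widetilde A^{-1}$ has entries in $R$, hence in $R_0$.

On $X\times\C^d$, with coordinates $(x,v)$, consider the vector valued functions
$$b=\pi(x)+h(\pi(x))^Mv,\qquad
u=h(b)^{-M}\,\widetilde A(b)^{-1}\bigl(\tilde\jmath(b)-j(x)\bigr).$$
They generate the function field: from $b$ and $u$ one recovers $j(x)$, then $x$, then $v$.

Let $R'$ be the local ring at $(p,0)$, and write $h$ for $h(\pi(x))$. We have $h(b)\in h\,(1+h^{M-1}R')$. Since $\tilde\jmath$ has a pole of order at most $c$ along $h=0$, Taylor's formula gives
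$$\tilde\jmath(b)-\tilde\jmath(\pi(x))\equiv h^M\widetilde A(b)\,v\pmod{h^{2M-c-2}R'}.$$
In this congruence we may replace $\tilde\jmath(\pi(x))$ by $j(x)$. Multiplying by $h(b)^{-M}\widetilde A(b)^{-1}$, and using $M-2c-2=2$, we find that $u$ is regular at $(p,0)$ and
$$(b,u)\equiv(\pi(x),v)\pmod{h^2R'}.$$
Thus the birational map $(b,u)$ to $\C^{2d}$ is \'etale at $(p,0)$. It is therefore an isomorphism near that point.\qed\medskip

For part (ii), call an affine open subset of the form $P\times\C$ a {\it cylinder}, and write $\partial$ for the coordinate vector field along its second factor. Recall that algebraic actions of $(\C,+)$ on an affine variety correspond to locally nilpotent vector fields. The next lemma turns a cylinder into such an action. For earlier examples in which actions appear only after stabilization, see [Du].

\begin{lemma}\label{lnd}
Let $Y'$ be a cylinder in a smooth affine variety $Y$, and let $y\in Y'$. For some $k$, there is a locally nilpotent vector field on $Y\times\C^k$ whose value at $(y,0)$ projects to a nonzero multiple of $\partial(y)$.
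\end{lemma}

{\sl Proof.} Since $Y'$ is affine, its complement $\Delta$ is a divisor. Let $L$ be the line bundle with sheaf of sections $\cO(-\Delta)$. The inclusion $\cO(-\Delta)\subset\cO$ defines a regular function $z$ on $L$, which vanishes over $\Delta$ and trivializes $L$ over $Y'$. Choose a bundle $L'$ such that $L\oplus L'$ is trivial, and let $E\simeq Y\times\C^k$ be the total space of $L\oplus(L'\oplus\cO)$.

Over $Y'$ the bundle $L'\oplus\cO\simeq L'\oplus L$ is trivial. So $E|_{Y'}\simeq Y'\times\C^k$, with $z$ as the first coordinate of $\C^k$. In this trivialization $\partial$ lifts to a locally nilpotent field which kills $z$. As $z$ vanishes on the complement of $E|_{Y'}$, the field $z^r\partial$ is regular on $E$ for large $r$. It is still locally nilpotent. It has the required value at any point over $y$ where $z\neq0$, and a translation of $Y\times\C^k$ moves this point to $(y,0)$.\qed\medskip

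We use two theorems about a smooth affine variety $B$. Lindel [Li] proved that every vector bundle on $B\times\C$ is a pullback from $B$. Asanuma [As, \S3] proved the following. Let $Y'\to B$ be a smooth affine morphism whose fiber over each scheme-theoretic point is an affine $d$-space over the residue field. Then, for some $m$, the $B$-scheme $Y'\times\C^m$ is isomorphic to a vector bundle.\medskip

{\sl Proof of Theorem \ref{stable}(ii).} Let $\Omega\simeq\C^d$ be open in $X$. Its complement $D$ is a divisor, which we take reduced. We first prove:
\begin{itemize}
\item[$(*)$] {\it For every $p\in X$, the space $T_pX$ is spanned by projections of vectors $\partial(p,0)$, where $\partial$ comes from a cylinder through $(p,0)$ in some $X\times\C^k$.}
\end{itemize}
This is clear for $p\in\Omega$. Let $p\in D$, and apply Lemma \ref{project} with $U=X$. Let $\pr:Y\to X$ be the vector bundle with sheaf of sections $\cO(-2D)^{\oplus d}$, and let $Y_D$ be its restriction to $D$. The inclusion $\cO(-2D)\subset\cO$ gives a morphism $v:Y\to\C^d$, which trivializes $Y$ over $\Omega$ and vanishes to second order along $Y_D$. Put
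$$\beta=\pi\circ\pr+v:\ Y\to\C^d.$$
The divisor of $h\circ\beta$ has the form $Y_D+F$, with $F$ effective. Now $h\circ\beta$ is congruent to $h\circ\pi\circ\pr$ modulo the square of the ideal of $Y_D$. By Lemma \ref{project}(ii), $F$ has no points over $D^\circ$.

Take $e_i,f_i$ as in Lemma \ref{avoid}(i), for the set $Z$. The open set $B=\{f_i\neq0\}$ contains $0$, misses $Z$, and is a cylinder in the direction $e_i$. The open subset $Y'=\beta^{-1}(B)\smallsetminus F$ of $Y$ is affine, and contains the zero vector over $p$. Consider the map $\beta:Y'\to B$.

Over $B\smallsetminus H$, this map is the projection of $\Omega\times(B\smallsetminus H)$ to the second factor. Over $B\cap H$, it is the vector bundle $Y_D$ on $D\cap\pi^{-1}(B)\simeq B\cap H$. Along $Y_D\cap Y'$ we have $d\beta=d\pi\circ d\pr$, which is surjective. So $\beta:Y'\to B$ is smooth, and all its fibers are affine $d$-spaces.

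By the theorems of Asanuma and Lindel, some $Y'\times\C^m$ is a cylinder whose field $\partial$ lifts the field $e_i$ on $B$. At the zero vector over $p$, this field projects to $(d\pi)^{-1}e_i\in T_pX$. Add to $Y\times\C^m$ the pullback of a vector bundle on $X$ so as to obtain a trivial bundle $X\times\C^k$. By Lindel's theorem, the preimage of our cylinder is again a cylinder, with a field lifting $\partial$. As $e_1,\dots,e_d$ is a basis, this proves $(*)$.

Combine $(*)$ with Lemma \ref{lnd}, and add the translations of the affine factor. We see that, for each $p$ and all large $N$, locally nilpotent fields span the tangent space of $X\times\C^N$ at $(p,0)$. The same fields span at $(p',0)$ for all $p'$ near $p$, so by quasi-compactness one bound on $N$ serves for all $p$. Conjugating by translations, we conclude that locally nilpotent fields span every tangent space of $X\times\C^N$. For a smooth affine variety of dimension $\geq2$, this property implies that their flows generate a group which is $m$-transitive for all $m$, see [AFKKZ, Thm. 0.1].\qed

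\begin{corollary}\label{cells}
Let $X=\Rep_\OO(\dq,V)$ be an affine quiver variety. For all large $N$, the variety $X\times\C^N$ is uniformly rational. Its automorphism group is $m$-transitive for all $m$ in each of the following cases:

\vi $\dim X=2$;

\vii for some vertex $i$, the class $\OO_i$ has an eigenvalue of multiplicity one, and some representation of $Q$ in $V$ is generated by a vector of $V_i$.
\end{corollary}

{\sl Proof.} By Proposition \ref{quiverparam}, some $X\times\C^k$ is rational, and Theorem \ref{stable}(i) applies to it. For the other claims we must find an open affine space in $X$. It is enough to find an open subset which is an affine bundle over a variety containing an open affine space.

We use the quiver with legs of Lemma \ref{legs}. In case (i), apply the reflections of Proposition \ref{quiverparam}. All representations in the level set are simple, so at each step $\lambda_i\neq0$ and the reflection is an equivalence of categories [CB1, \S\S5, 7]. Thus they remain simple, and the variety does not depend on $\theta$. So $X$ contains an affine bundle over the smooth curve $\NN$. This curve has a parametrization, hence is $\C$ or $\mathbb P^1$.

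In case (ii), order the eigenvalues so that the leg at $i$ ends in a one dimensional space. Choose a set of paths in $Q$ starting at $i$, closed under taking initial subpaths, which takes the given generating vector to a basis of $V$. Consider the representations of the quiver with legs in which all maps $b_k$ are injective, and the chosen paths take the line defined by the leg at $i$ to lines spanning $V$. They form an open set and have only scalar endomorphisms. Once the resulting basis of $V$ is normalized, the remaining data are the unconstrained columns of the matrices of the arrows of $Q$, and some partial flags. So the quotient is the product of an affine space and flag varieties. By (\ref{bundle}), $X$ contains an affine bundle over this product.\qed\medskip

Case (ii) includes every affine quiver variety of a quiver with one vertex and at least one loop, provided that $\OO$ has a simple eigenvalue.

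\end{document}
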